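\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Symmetric functions and Boltzmann machines]{Symmetric functions and
the identifiability of restricted Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A restricted Boltzmann machine with $n$ visible and $m$ hidden binary units
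defines a probability distribution on $\{0,1\}^n$. We ask whether its weights
can be recovered from this distribution, and treat the question as one about
multiplicative invariants of the group that relabels the hidden units. For
$n\ge5$ we show that the probabilities generate the field of invariants
whenever the machine has fewer than $2^n-1$ parameters. A generic machine is
then unique up to relabelling. Earlier uniqueness results required $m<n$; ours
allows $m$ of order $2^n/n$, and it fails once the number of parameters exceeds
$2^n-1$. The proof compares the multiplicative relations among a set of critical
points with their Galois group. The same argument proves the conjecture of
Sturmfels and Zworski on cyclic resultants.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect.intro}

A restricted Boltzmann machine with $n$ visible and $m$ hidden units, with
weights $w_1,\dots,w_m\in\bR^n$ and biases $b\in\bR^n$, $c\in\bR^m$, assigns to
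a vector $v\in\{0,1\}^n$ the probability
\[
P(v)=\frac1Z\sum_{h\in\{0,1\}^m}
\exp\Bigl(b\cdot v+\sum_{j}h_j(c_j+w_j\cdot v)\Bigr)
=\frac{e^{b\cdot v}}{Z}\prod_{j=1}^m\bigl(1+e^{c_j+w_j\cdot v}\bigr),
\]
where $Z$ is a normalizing constant. This is one of the basic hidden variable
models of machine learning (\cite{hinton}, \cite{montufar}). Only $v$ is
observed, so data can at best reveal $P$. The identifiability problem is to
decide whether $P$ determines the $nm+n+m$ parameters.

Distributions on $\{0,1\}^n$ form a simplex of dimension $2^n-1$, so there must
be no more parameters than this. Cueto, Morton and Sturmfels \cite{cms}
conjectured that under this condition a generic $P$ in the model comes from only
finitely many parameter values. They proved many cases, and Mont\'ufar and Morton
\cite{mm} proved the rest. See also \cite{gordon} for local identifiability of
related models.

Much less is known about uniqueness. Expanding the product writes $P$ as a sum of
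$2^m$ product tensors. Kruskal's criterion \cite{kruskal}, used as in \cite{amr},
then applies for $m$ up to about $n/2$; this approach is developed by Oneto and
Vannieuwenhoven \cite{ov}. No argument that relies on the uniqueness of that sum
can reach $m=n$. To our knowledge the problem has remained open for all larger
$m$, that is, in almost the whole range allowed by the parameter count.

To state it algebraically, call a function on $\{0,1\}^n$ an \emph{exponential}
if it has the form
\[
\xi(v)=x_0\,x_1^{v_1}\cdots x_n^{v_n},\qquad x_0x_1\cdots x_n\ne0 .
\]
After absorbing $Z$ into the first factor, we have
\begin{equation}\label{e.P}
P=\xi_0\prod_{j=1}^m(1+\xi_j)
\end{equation}
for exponentials $\xi_0,\dots,\xi_m$. We regard their $(m+1)(n+1)$ coordinates
$x_{ji}$ as independent complex variables. Two kinds of substitution leave $P$
unchanged.
\begin{description}
\item[a] The exponentials $\xi_1,\dots,\xi_m$ may be permuted. This renumbers the
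hidden units.
\item[b] For any $j\ge1$ we may replace $\xi_j$ by $\xi_j^{-1}$ and $\xi_0$ by
$\xi_0\xi_j$. This exchanges the two states of the $j$-th hidden unit.
\end{description}
These generate a group $G$ of order $2^m m!$, which acts on the $x_{ji}$ by
monomial substitutions. The question is whether the $2^n$ invariants $P(v)$
generate the field $\bC(x_{ji})^G$.

\begin{example}\label{ex.one}
Let $m=1$ and $n\ge3$. Then $P=\xi_0+\xi_0\xi_1$ is a sum of two product tensors.
If $x_{1i}\ne1$ for $i=1,\dots,n$, the two summands have non-proportional factors
in every position, and by Kruskal's theorem they are determined by $P$ up to
order. Interchanging them is the substitution {\bf b}.
\end{example}

\begin{example}\label{ex.special}
Suppose that two hidden units have nonzero weights only at $v_1$ and $v_2$. The
product of their factors is a function $f(v_1,v_2)$. Up to an exponential, which
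can be moved into $\xi_0$, it is described by the single number
$f(0,0)f(1,1)/f(0,1)f(1,0)$. Their six parameters therefore cannot be recovered,
and uniqueness can only hold generically.
\end{example}

The first part of the following theorem solves the problem. The second part is
another consequence of the same method. It concerns the \emph{cyclic resultants}
$r_k(f)=\operatorname{Res}(f,T^k-1)$ of a polynomial $f(T)$.

\begin{thm}\label{thm.main}
(1) (Theorem~\ref{thm.rbm}) Let $n\ge5$ and $nm+n+m<2^n-1$. Then the functions
$P(v)$ generate $\bC(x_{ji})^G$. For all real parameters outside a set of measure
zero, the only machines of the same size with the same distribution are the
$2^m m!$ machines obtained by {\bf a} and {\bf b}.

\smallskip
(2) (Theorem~\ref{thm.cyclic}) A generic monic polynomial of degree $d$ is
determined by its first $d+1$ cyclic resultants. A generic monic reciprocal
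polynomial of even degree $d$ is determined by its first $d/2+1$.
\end{thm}

For instance, with $10$ visible units part (1) allows up to $92$ hidden units,
while $93$ would give too many parameters. Part (2) was conjectured by Sturmfels
and Zworski; see \cite{hillar}, \cite{hl}. The best bounds known to us were
$2^{d+1}$ and $2\cdot3^{d/2}$, due to Hillar and Levine \cite{hl}.

The underlying idea comes from the work of Buhler and Reichstein \cite{br} on the
phase problem in crystallography. They show that certain observable symmetric
functions generate a field of multiplicative invariants, using the fact that a
Galois group must preserve the multiplicative relations among the roots it
permutes. In their case the relations are known, and they force the group to be
small. We use the same principle in the other direction. All possible hidden
units are placed among the roots of one system of equations, and a second
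factorization of $P$ becomes a multiplicative relation among these roots. We then
show that the Galois group is too large to allow such a relation.

Section~\ref{sect.torus} carries this out for products of points on an arbitrary
subvariety of a torus, under three hypotheses on tangent spaces. For Boltzmann
machines, we check the hypothesis about pairs of points in Section~\ref{sect.two}
and the other two in Section~\ref{sect.more}. Cyclic resultants are treated in
Section~\ref{sect.cyclic}. Section~\ref{sect.remaining} lists the cases that we
do not settle.

\section{Products in a torus}
\label{sect.torus}

Let $A\simeq(\bC^*)^N$ be a torus with coordinates $t_1,\dots,t_N$ and Lie
algebra $\fa$. If $x$ is a smooth point of a subvariety $X\subset A$, we translate
the tangent space at $x$ to the identity and obtain a subspace $T_xX\subset\fa$.
We identify a covector $\omega\in\fa^*$ with the invariant differential form
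$\sum\omega_i\,dt_i/t_i$. A \emph{critical point} of $\omega$ on $X$ is a smooth
point $x$ such that $\omega$ vanishes on $T_xX$. If $X$ is irreducible, the pairs
$(x,\omega)$ of this kind form an irreducible variety $\Lambda_X$ of dimension
$N$, namely the conormal bundle of the smooth locus.

Points are allowed to have coordinates in a fixed algebraically closed field
$\Omega$ of infinite transcendence degree over $\bC$. A point of an irreducible
complex variety is \emph{generic} if the transcendence degree of its coordinates
over $\bC$ equals the dimension of the variety. A constructible condition defined
over $\bC$ holds at a generic point if and only if it holds on a dense open set
of complex points.

If $x$ and $y$ are generic points of $X$ and $s=\dim X$, we set
\[
e(x,y)=2s-\trdeg_\bC\bC(x,y).
\]
Thus $e(x,y)=0$ exactly when $(x,y)$ is a generic point of $X\times X$.

\begin{thm}\label{thm.torus}
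Let $X\subset A$ be a closed irreducible subvariety of dimension $s\ge1$, let
$m\ge2$, and let $(x_1,\dots,x_m)$ be a generic point of $X^m$. Assume that

\smallskip
(a) the sum $T_{x_1}X+\dots+T_{x_m}X$ is direct;

\smallskip
(b) this sum contains no nonzero vector with coordinates in $\bC$;

\smallskip
(c) if $x\ne y$ are generic points of $X$ with $e(x,y)>0$, then
\[
\dim(T_xX\cap T_yX)<e(x,y).
\]

\noindent
Then every $(y_1,\dots,y_m)\in X^m$ with $y_1\cdots y_m=x_1\cdots x_m$ is a
permutation of $(x_1,\dots,x_m)$. Consequently, the coordinates of the product
$x_1\cdots x_m$ generate the field of symmetric rational functions on $X^m$.
\end{thm}

The proof rests on two lemmas. The first supplies a generic covector, and the
second describes the Galois group of its critical points.

\begin{lem}\label{lem.dominant}
Let $Y\subset A$ be a closed irreducible subvariety. Suppose that no nonzero
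vector of $\fa$ lies in $T_yY$ for all smooth complex points $y$. Then the
projection $\Lambda_Y\to\fa^*$ is dominant.
\end{lem}

\begin{proof}
Suppose not. Since $\dim\Lambda_Y=N$, every nonempty fiber has positive
dimension. So for each complex point $(y,\omega)$ of $\Lambda_Y$ there is an
irreducible curve $C\subset Y$ consisting of critical points of $\omega$. The
form $\omega$ restricts to zero on $C$.

Some coordinate $t_i$ is nonconstant on $C$, and so vanishes at a point of the
smooth projective model of $C$. Let $\nu\in\bZ^N$ be the vector of orders of
$t_1,\dots,t_N$ at this point. Then $\nu\ne0$, and the residue of $\omega|_C$
there is $\langle\omega,\nu\rangle$, which must be zero.

Thus $\Lambda_Y(\bC)$ is covered by the countably many closed subsets
$\langle\omega,\nu\rangle=0$, where $\nu\in\bZ^N\setminus\{0\}$. As $\Lambda_Y$ is
irreducible and $\bC$ is uncountable, one of these subsets is all of $\Lambda_Y$.
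The corresponding $\nu$ lies in every $T_yY$, a contradiction.
\end{proof}

\begin{lem}\label{lem.transitive}
Let $X$ satisfy (a) and (c), let $\omega$ be a generic point of $\fa^*$, and put
$K=\bC(\omega)$. Then $\omega$ has finitely many critical points on $X$, all
algebraic over $K$. The Galois group of $\overline K$ over $K$ acts transitively
on ordered pairs of distinct critical points.
\end{lem}

\begin{proof}
If $x$ is a critical point, then $(x,\omega)\in\Lambda_X$ has transcendence degree
at least $N$, so it is a generic point of $\Lambda_X$. Hence $x$ is generic in $X$
and algebraic over $K$. The critical points form a constructible set over $K$,
all of whose $\Omega$-points are algebraic, so there are finitely many of them.

Let $x\ne y$ be critical points, and put $e=e(x,y)$ and $r=\dim(T_xX\cap T_yX)$.
The covector $\omega$ lies in the annihilator of $T_xX+T_yX$. This is a linear
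space of dimension $N-2s+r$, defined over $\bC(x,y)$. Therefore
\[
N=\trdeg_\bC\bC(x,y,\omega)\le(2s-e)+(N-2s+r),
\]
so $r\ge e$. By (c) we get $e=0$, and then $r=0$ by (a).

Over the open subset of $X\times X$ where both points are smooth and their
tangent spaces are independent, the covectors that annihilate both tangent spaces
form a vector bundle. Its total space is irreducible of dimension $N$. We have
just shown that $(x,y,\omega)$ lies in it, so it is a generic point. If
$x'\ne y'$ is another pair of critical points, then $(x',y',\omega)$ is a generic
point of the same variety. Hence there is an isomorphism
$\bC(x,y,\omega)\to\bC(x',y',\omega)$ that fixes $K$ and takes $(x,y)$ to
$(x',y')$. It extends to an automorphism of $\overline K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.torus}]
Let $Y$ be the closure of the image of the product map $X^m\to A$, and let
$u=x_1\cdots x_m$. Then $u$ is a generic point of $Y$ and $T_uY=\sum T_{x_j}X$. By
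(a), $\dim Y=ms$.

Choose $\omega$ so that $(u,\omega)$ is a generic point of $\Lambda_Y$. By (b) and
Lemma~\ref{lem.dominant}, $\omega$ is generic in $\fa^*$. Let
$z_1,\dots,z_\delta$ be its critical points on $X$.

Suppose that $u=y_1\cdots y_m$ with $y_j\in X$. The field $\bC(y_1,\dots,y_m)$
contains $\bC(u)$, which has transcendence degree $ms$. So $(y_1,\dots,y_m)$ is
generic in $X^m$, and $T_uY=\sum T_{y_j}X$. It follows that all the $y_j$, like
all the $x_j$, occur among $z_1,\dots,z_\delta$.

Consider the group of relations
\[
R=\Bigl\{k\in\bZ^\delta\ :\ \sum k_i=0,\quad\prod z_i^{k_i}=1\Bigr\}.
\]
If the $y_j$ are not a permutation of the $x_j$, the equation
$x_1\cdots x_m=y_1\cdots y_m$ gives a nonzero element of $R$. Now $R$ is stable
under the Galois group, which is doubly transitive on the $z_i$ by
Lemma~\ref{lem.transitive}. For a doubly transitive group, the vectors in
$\bQ^\delta$ with sum zero form an irreducible representation. So $R\otimes\bQ$
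contains all such vectors, and every ratio $z_i/z_l$ has finite order in $A$. In
particular $x_1/x_2$ has coordinates in $\bC$. This is impossible, since
$(x_1,x_2)$ is generic in $X\times X$ and $s\ge1$.

For the last assertion, note that an automorphism of $\Omega$ fixing $\bC(u)$ must
now permute the $x_j$. It therefore fixes every symmetric function of them. In
characteristic zero, the fixed field of these automorphisms is $\bC(u)$.
\end{proof}

For curves the hypotheses simplify.

\begin{cor}\label{cor.curve}
Let $X\subset A$ be a closed irreducible curve whose tangent lines span $\fa$.
Suppose that the Gauss map $x\mapsto T_xX\in\bP(\fa)$ is birational onto its
image. Then the conclusion of Theorem~\ref{thm.torus} holds for all $m<N$.
\end{cor}

\begin{proof}
There is nothing to prove for $m=1$. The tangent lines at $m+1\le N$
algebraically independent generic points are linearly independent, which gives
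(a). A complex vector violating (b) would lie in the sum of any $m$ of these
$m+1$ lines, and so would be zero. Distinct generic points have distinct tangent
lines, which gives (c).
\end{proof}

\begin{remark}\label{rem.credit}
Several ingredients have a history. The projection $\Lambda_X\to\fa^*$ is the
Gauss map of Franecki and Kapranov \cite{fk}. Lemma~\ref{lem.dominant} is the
toric form of a known fact; compare \cite{weissauer}. For abelian varieties,
Kr\"amer \cite{kraemer} has studied the monodromy of this map together with sums
of points in its fibers. Relations among roots are treated as a Galois module in
\cite{girstmair}. Dvornicich and Zannier \cite{dz} used differentiation and Galois
theory on the analogous problem for power sums.

For sums of points on a cone, that is, for mixture models, the use of tangent
hyperplanes to prove uniqueness goes back to Chiantini and Ciliberto \cite{cc}.
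The criterion of Massarenti and Mella \cite{mame} in that setting needs room for
one more summand; see \cite{sur} for a recent application. In a torus,
Lemma~\ref{lem.dominant} removes the need for this extra room.
\end{remark}

\section{Two hidden units}
\label{sect.two}

Throughout this section $n\ge5$. Let $\cF\simeq(\bC^2)^{\otimes n}$ be the space
of functions on $\{0,1\}^n$, and let $\cP_k\subset\cF$ be the subspace given by
polynomials of degree at most $k$. We use the same symbols after extending scalars
to $\Omega$.

An exponential $\xi$ is a product tensor, and $\xi\cP_k$ is spanned by the product
tensors that differ from $\xi$ in at most $k$ factors. If $x_i\ne1$ for
$i=1,\dots,n$, we can use $1$ and $x_i^{v_i}$ as a basis of the $i$-th factor.
Then $\cP_2$ is spanned by the basis tensors with at most two factors of the
second kind, and $\xi\cP_2$ by those with at most two of the first kind. Since
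$n\ge5$,
\begin{equation}\label{e.disjoint}
\cP_2\cap\xi\cP_2=0 .
\end{equation}

Let $A$ be the torus of nowhere vanishing functions on $\{0,1\}^n$, modulo the
subtorus of exponentials. Its Lie algebra is $\cF/\cP_1$. Write $\phi(\xi)$ for
the class of $1+\xi$ in $A$, and let $X$ be the closure of the image of $\phi$. By
Example~\ref{ex.one}, for generic $\xi$ we have
\begin{equation}\label{e.two-to-one}
\phi(\eta)=\phi(\xi)\quad\text{if and only if}\quad\eta=\xi^{\pm1}.
\end{equation}
So $\dim X=n+1$. Logarithmic differentiation shows that
\begin{equation}\label{e.tangent}
T_{\phi(\xi)}X=\frac{\xi}{1+\xi}\,\cP_1=\frac1{1+\xi}\,\cP_1\pmod{\cP_1}.
\end{equation}

\begin{prop}\label{prop.c}
The variety $X$ satisfies condition (c) of Theorem~\ref{thm.torus}.
\end{prop}

To prove this, fix exponentials $\xi$ and $\eta$ with coordinates $x_0,\dots,x_n$
and $y_0,\dots,y_n$. Each of them is assumed generic, but they may depend on one
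another. Put
\[
e=e(\phi(\xi),\phi(\eta))=n+1-\trdeg_{\bC(x)}\bC(x,y).
\]
Let $\cR$ be the space of triples $(a,a',a'')\in\cP_1^3$ with
\begin{equation}\label{e.relation}
\frac a{1+\xi}+\frac{a'}{1+\eta}+a''=0 .
\end{equation}
By \eqref{e.disjoint}, such a triple is zero as soon as $a=0$ or $a'=0$. By
\eqref{e.tangent}, $\dim\cR$ is the dimension of the intersection of the two
tangent spaces. We treat small $e$ and large $\dim\cR$ separately.

\begin{lem}\label{lem.small}
If $e\le2$, then $\cR=0$.
\end{lem}

\begin{proof}
Put $(\theta_1,\theta_2,\theta_3,\theta_4)=(1,\xi,\eta,\xi\eta)$. Clearing
denominators in \eqref{e.relation} gives
\begin{equation}\label{e.four}
a_1\theta_1+a_2\theta_2+a_3\theta_3+a_4\theta_4=0,
\end{equation}
where $(a_1,a_2,a_3,a_4)=(a+a'+a'',\,a'+a'',\,a+a'',\,a'')$. It is enough to show
that all the $a_k$ vanish.

For $I\subset\{1,\dots,n\}$, let $\theta_k^I$ be the product of the factors of
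$\theta_k$ indexed by $I$, normalized to be $1$ at the origin. Call $I$
\emph{separating} if $\theta_1^I,\dots,\theta_4^I$ are linearly independent. For
$I=\{i,j\}$ their determinant is
\[
\pm\,x_ix_j(1-y_i)^2(1-y_j)^2(\lambda_i-\lambda_j),\qquad\text{where}\quad
\lambda_i=\frac{y_i(1-x_i)^2}{x_i(1-y_i)^2}
\]
is a cross ratio of $1,x_i,y_i,x_iy_i$. So a pair $\{i,j\}$ is separating if
$\lambda_i\ne\lambda_j$.

If $\lambda_i\ne1$, then $y_i\ne x_i^{\pm1}$, so the four numbers
$1,x_i,y_i,x_iy_i$ are distinct. Any three indices with $\lambda_i\ne1$ therefore
form a separating set: a product of three one-variable functionals can be chosen
to annihilate any three of the $\theta_k^I$ and not the fourth.

Each $y_i$ with $i\ge1$ is algebraic over $\bC(x,\lambda_i)$. Since $e\le2$, there
are at least $n-2$ distinct values other than $1$ among
$\lambda_1,\dots,\lambda_n$. This leaves two possibilities.
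\begin{itemize}
\item No value occurs more than twice. Let $J$ be any pair with
different values.
\item One value, different from $1$, occurs three times and all the others occur
once. Let $J$ be this triple.
\end{itemize}
In both cases $J$ is separating.

Fix $l\in J$ and $k\in\{1,2,3,4\}$. Among the $n-1\ge4$ indices other than $l$, no
value of $\lambda$ occurs more than twice. So these indices contain two disjoint
separating pairs $I$ and $I'$. Let $L$ be the functional on functions of
$(v_i)_{i\in I}$ that equals $1$ on $\theta_k^I$ and $0$ on the other three.
Define $L'$ in the same way for $I'$, and apply $L\otimes L'$ to \eqref{e.four}.

For $k'\ne k$ the term $a_{k'}\theta_{k'}$ is annihilated, because each monomial
of $a_{k'}$ avoids one of the two pairs. The term $a_k\theta_k$ becomes an
exponential in the remaining variables times an affine function, and in this
affine function $v_l$ has the same coefficient as in $a_k$. Hence this
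coefficient is zero.

Thus none of the $a_k$ involves the variables indexed by $J$. Giving the other
variables arbitrary values turns \eqref{e.four} into a linear relation among the
$\theta_k^J$. Since $J$ is separating, every $a_k$ is zero.
\end{proof}

\begin{lem}\label{lem.large}
If $\dim\cR\ge3$, then $\eta=\xi^{\pm1}$.
\end{lem}

\begin{proof}
Choose three independent elements $(a_k,a_k',a_k'')$ of $\cR$, $k=1,2,3$. Then
$a_1',a_2',a_3'$ are linearly independent. Eliminating $\eta$ between two of the
relations \eqref{e.relation} gives
\[
(a_ka_l'-a_la_k')+(a_k''a_l'-a_l''a_k')(1+\xi)=0 .
\]
By \eqref{e.disjoint}, both $q_{kl}=a_ka_l'-a_la_k'$ and $a_k''a_l'-a_l''a_k'$
vanish on $\{0,1\}^n$.

We claim that they vanish as polynomials. A polynomial of degree at most $2$ that
vanishes on $\{0,1\}^n$ is a linear combination of the $v_i^2-v_i$. Write
$q_{kl}=\sum_i\gamma_{kl,i}(v_i^2-v_i)$. The polynomial identity
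$a_1'q_{23}+a_2'q_{31}+a_3'q_{12}=0$ becomes
\[
\sum_i\ell_i\,(v_i^2-v_i)=0,\qquad
\ell_i=\gamma_{23,i}\,a_1'+\gamma_{31,i}\,a_2'+\gamma_{12,i}\,a_3' .
\]
The monomials $v_jv_i^2$ are distinct for distinct pairs $(j,i)$. So the affine
functions $\ell_i$ have no linear terms, and then no constant terms either. By the
independence of the $a_k'$, all the $\gamma_{kl,i}$ are zero. The same argument
applies with $a_k''$ in place of $a_k$, and the claim follows.

Homogenizing and using unique factorization, we obtain scalars $\rho\ne0$ and
$\mu$ with $a_k=\rho a_k'$ and $a_k''=\mu a_k'$ for all $k$. Hence
\[
\frac\rho{1+\xi}+\frac1{1+\eta}+\mu=0
\]
on the set $U$ of vertices at which $a_1',a_2',a_3'$ do not all vanish. An affine
subspace of codimension $3$ contains at most $2^{n-3}$ vertices, so $U$ contains
at least $7/8$ of the cube. On $U$ we have $\eta=g(\xi)$, where
\[
g(t)=\frac{\alpha t+\beta}{\gamma t+\delta},\qquad
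\alpha\delta-\beta\gamma\ne0,\qquad g(-1)=-1 .
\]

We now use the fact that $g$ must preserve multiplicative relations. Divide the
cube into $2^{n-2}$ squares by fixing $v_3,\dots,v_n$. At least half of them lie
in $U$. On such a square $\xi$ takes the values $t,tx_1,tx_2,tx_1x_2$ for some
$t$. Since $\eta$ is an exponential,
\[
g(t)\,g(tx_1x_2)=g(tx_1)\,g(tx_2).
\]
After clearing denominators, this reads
\[
t(1-x_1)(1-x_2)(\alpha\delta-\beta\gamma)
(\beta\delta-\alpha\gamma\,t^2x_1x_2)=0 .
\]
Different squares give different values of $t^2$, because $\xi$ is generic.
Therefore $\alpha\gamma=\beta\delta=0$, and together with $g(-1)=-1$ this gives
$g(t)=t^{\pm1}$.

So $\eta=\xi^{\pm1}$ on $U$, with a fixed sign. Since $U$ is more than half of the
cube, it contains an edge in every direction, and the equality holds everywhere.
\end{proof}

Proposition~\ref{prop.c} follows. Indeed, let $\phi(\xi)\ne\phi(\eta)$. If $e$ is
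$1$ or $2$, then $\dim\cR=0<e$ by Lemma~\ref{lem.small}. If $e\ge3$, then
$\dim\cR\le2<e$ by Lemma~\ref{lem.large}.

\section{More hidden units}
\label{sect.more}

We keep the notation of Section~\ref{sect.two}. The inequality $nm+n+m<2^n-1$ can
be written as
\begin{equation}\label{e.count}
(m+1)(n+1)<2^n .
\end{equation}

\begin{thm}\label{thm.rbm}
Let $n\ge5$ and $m\ge1$ satisfy \eqref{e.count}. Suppose that
$(\xi_1,\dots,\xi_m)$ lies outside a certain proper algebraic subset, and let
$\xi_0$ be any exponential. Then every solution of
\[
\eta_0\prod_{j=1}^m(1+\eta_j)=\xi_0\prod_{j=1}^m(1+\xi_j)
\]
in complex exponentials $\eta_0,\dots,\eta_m$ lies in the $G$-orbit of
$(\xi_0,\dots,\xi_m)$. Moreover,
\[
\bC(x_{ji})^G=\bC\bigl(P(v)\mid v\in\{0,1\}^n\bigr).
\]
\end{thm}

We will use the following theorem of Catalisano, Geramita and Gimigliano
\cite{cgg}, stated here by way of Terracini's lemma. \emph{If $n\ge5$ and
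$k(n+1)\le2^n$, then the tangent spaces to the cone of product tensors in
$(\bC^2)^{\otimes n}$ at $k$ general points are linearly independent.}

The tangent space to this cone at an exponential $\theta$ is $\theta\cP_1$. The
group $\GL_2^n$ is transitive on nonzero product tensors, so one of the $k$ points
may be taken to be the constant function $1$.

\begin{lem}\label{lem.ab}
If $n\ge5$ and \eqref{e.count} holds, then $X$ satisfies conditions (a) and (b)
of Theorem~\ref{thm.torus}.
\end{lem}

\begin{proof}
As in \cite{mm}, we pass to a limit in which the machine becomes a mixture. Write
$\xi_j=\epsilon\theta_j$ for $j=1,\dots,m$. By \eqref{e.tangent}, the preimage in
$\cF$ of the sum of the tangent spaces is
\[
V_\epsilon=\cP_1+\sum_{j=1}^m\frac{\theta_j}{1+\epsilon\theta_j}\,\cP_1 .
\]
This expression makes sense at $\epsilon=0$. For general $\theta_j$, the theorem
just quoted gives $\dim V_0=(m+1)(n+1)$. The dimension is then the same for
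general $\epsilon$, which proves (a).

Suppose that a function $\nu\in\cF$ lies in $V_\epsilon$ for general
$\epsilon,\theta_1,\dots,\theta_m$. Then $\nu$ and the $(m+1)(n+1)$ vectors
spanning $V_\epsilon$ remain linearly dependent at $\epsilon=0$. The latter
vectors are independent there, so $\nu\in V_0$. Let $\cN$ be the space of
functions that lie in $V_0$ for general $\theta_1,\dots,\theta_m$. To prove (b) we
must show that $\cN=\cP_1$.

The space $\cN$ is stable under the permutations of the variables, and under the
subgroup of $\GL_2^n$ that acts on the $i$-th factor by $1\mapsto1$ and
$v_i\mapsto\alpha_iv_i+\beta_i$. Indeed, these transformations preserve the cone
of product tensors and fix its point $1$. It follows that $\cN$ is spanned by
square-free monomials, and that the set of these monomials is closed under
permutations and under taking divisors. So if $\cN\ne\cP_1$, then
$\cN\supset\cP_2$.

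In that case, consider
\[
W=\theta_0\cP_1+\dots+\theta_m\cP_1
\]
for general exponentials $\theta_0,\dots,\theta_m$. Moving $\theta_0$ to $1$ by an
element of $\GL_2^n$, we see that $\theta_0\cP_2\subset W$. By symmetry,
$\theta_j\cP_2\subset W$ for every $j$. But the derivatives of the vectors
spanning $\theta_j\cP_1$, taken with respect to the coordinates of $\theta_j$, lie
in $\theta_j\cP_2$. So $W$, regarded as a point of the Grassmannian, does not vary
with the $\theta_j$. It then contains all general exponentials, and these span
$\cF$. This contradicts \eqref{e.count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rbm}]
For $m=1$ the assertion about solutions is Example~\ref{ex.one}. Let $m\ge2$, take
$(\xi_1,\dots,\xi_m)$ generic, and consider a solution $(\eta_0,\dots,\eta_m)$ over
$\Omega$. None of the $1+\eta_j$ vanishes anywhere, and in $A$ we have
\[
\phi(\eta_1)\cdots\phi(\eta_m)=\phi(\xi_1)\cdots\phi(\xi_m).
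\]
By Proposition~\ref{prop.c} and Lemma~\ref{lem.ab}, Theorem~\ref{thm.torus}
applies. After a substitution {\bf a} we may assume that
$\phi(\eta_j)=\phi(\xi_j)$ for all $j\ge1$. By \eqref{e.two-to-one}, after
substitutions {\bf b} we may assume that $\eta_j=\xi_j$ for all $j\ge1$. Then
$\eta_0=\xi_0$ as well.

The existence of a solution outside the $G$-orbit is a constructible condition on
$(\xi_1,\dots,\xi_m)$, independent of $\xi_0$. It fails at the generic point, so
it can hold only within a proper algebraic subset.

Finally, consider the tower
\[
\bC(P(v))\ \subset\ \bC(x_{ji})^G\ \subset\ \bC(x_{ji})\ \subset\ \Omega .
\]
An automorphism of $\Omega$ over the smallest field takes $(\xi_0,\dots,\xi_m)$ to
another solution, and hence to a point of its $G$-orbit. It therefore fixes
$\bC(x_{ji})^G$, so the first two fields are equal.
\end{proof}

Real weights and biases correspond to positive values of the $x_{ji}$, and a
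proper algebraic subset meets the positive orthant in a set of measure zero. This
completes the proof of Theorem~\ref{thm.main}(1).

\begin{remark}
The corresponding statement for mixtures is false. A general mixture of five
product distributions on $\{0,1\}^5$ has two complex decompositions, although it
has only $29<31$ parameters \cite{bc}. These mixtures arise in the proof of
Lemma~\ref{lem.ab} for $(n,m)=(5,4)$, where Theorem~\ref{thm.rbm} holds. The limit
$\epsilon\to0$ can therefore be used for conditions (a) and (b), but not to prove
uniqueness.
\end{remark}

\section{Cyclic resultants}
\label{sect.cyclic}

If $f(T)=a\prod(T-\alpha_j)$, then
\[
r_k(f)=a^k\prod_j(\alpha_j^k-1).
\]
Up to sign, and when nonzero, these numbers count the periodic points of a toral
endomorphism, and give the orders of the homology groups of the cyclic branched
covers of a knot. The problem of recovering $f$ from them was studied by Fried
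\cite{fried} and Hillar \cite{hillar}. It also arises in Kedlaya's quantum
algorithm for zeta functions of curves \cite{kedlaya}. The next theorem contains
the conjecture of Sturmfels and Zworski.

\begin{thm}\label{thm.cyclic}
In each of the following cases, the listed resultants generate the field of
rational functions in the coefficients of $f$. In particular, they determine a
generic $f$ among the polynomials of the same form.

\smallskip
(a) $f$ is monic of degree $d$, and we are given $r_k$ for $k\in M$. Here $M$ is
any set of $d+1$ positive integers with greatest common divisor $1$.

\smallskip
(b) $f$ is monic and reciprocal of degree $2g$, and we are given
$r_1,\dots,r_{g+1}$.

\smallskip
(c) $f$ is reciprocal of degree $2g$, and we are given $r_1,\dots,r_{g+2}$.
\end{thm}

\begin{proof}
In each case we apply Corollary~\ref{cor.curve} to a curve
$z\mapsto(u_k(z))_k$. We check that this parametrization is birational onto its
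image, that the functions $u_k'/u_k$ are linearly independent, and that their
ratios determine $z$. For $d=1$ or $g=1$ only the first point is needed.

\smallskip
(a) Take $u_k=z^k-1$ for $k\in M$, so that $r_k=\prod_ju_k(\alpha_j)$. The
parametrization is birational since $\gcd M=1$. The function $u_k'/u_k$ has a pole
at a primitive $k$-th root of unity, and $u_l'/u_l$ has none there for $l<k$. So
these functions are independent.

Let $d\ge2$. We have $zu_k'/u_k=k/(1-z^{-k})$. After inverting and rescaling the
coordinates, the Gauss map becomes
\[
t\mapsto[\,1-t^k\,]_{k\in M},\qquad t=1/z .
\]
This is the projection of the monomial curve $t\mapsto[\,1:t^k\,]_{k\in M}$ in
$\bP^{d+1}$ from its point $t=1$. The monomial curve spans $\bP^{d+1}$ and
$d+1\ge3$. By the trisecant lemma \cite[Ch.~III, \S1]{acgh}, a general chord meets
it in only two points. The group $\bC^*$ acts on the curve by projective
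transformations, transitively on $t\ne0,\infty$. So the same holds for a general
chord through $t=1$, and the projection is birational onto its image.

\smallskip
(b) Write $f=\prod_{j=1}^g(T^2-z_jT+1)$. Then $r_k=\prod_ju_k(z_j)$, where $u_k$
is the polynomial with $u_k(t+t^{-1})=2-t^k-t^{-k}$. In particular,
\[
u_1=2-z,\qquad u_2=(2-z)(2+z),\qquad u_3=(2-z)(1+z)^2 .
\]
The parametrization is birational because $u_1$ is linear. The polynomial $u_k$
vanishes at $2\cos(2\pi/k)$, while $u_l$ does not for $l<k$. So the $u_k'/u_k$ are
independent. Finally,
\[
\frac{u_2'/u_2}{u_1'/u_1}=\frac{2z}{2+z}
\]
determines $z$.

\smallskip
(c) Now $f=a\prod_{j=1}^g(T^2-z_jT+1)$. For $k=2,\dots,g+2$ we have
\[
r_k/r_1^k=\prod_j\tilde u_k(z_j),\qquad\tilde u_k=u_k/u_1^k .
\]
The function $\tilde u_2=(2+z)/(2-z)$ determines $z$. The logarithmic derivatives
are independent for the same reason as in (b), and
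\[
\frac{\tilde u_3'/\tilde u_3}{\tilde u_2'/\tilde u_2}=\frac{3(2+z)}{2(1+z)}
\]
also determines $z$. So the given resultants generate the field of symmetric
functions of the $z_j$. We then recover $a$ from $r_1=a\prod_j(2-z_j)$.
\end{proof}

\begin{remark}
For $d\ge3$, the first $d$ resultants do not determine a generic monic $f$. When
they are nonzero, they carry the same information as $c_1,\dots,c_d$, where $c_k$
is the product of the values of $f$ at the primitive $k$-th roots of unity. Choose
one such root $\zeta_k$ for each $k\le d$. Near the polynomial
$\prod_k(T-\zeta_k)$, the function $c_k$ is $f(\zeta_k)$ times a unit, and the
values $f(\zeta_k)$ are coordinates on the space of monic polynomials. So
$(c_1,\dots,c_d)$ is a local isomorphism at each of these
$\varphi(1)\cdots\varphi(d)$ points of its zero fiber, where $\varphi$ is Euler's
function. Its generic fiber has at least that many points.
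\end{remark}

\section{The remaining cases}
\label{sect.remaining}

If $(m+1)(n+1)>2^n$, the fibers of the map \eqref{e.P} have positive dimension, so
a generic machine is not identifiable. Theorem~\ref{thm.rbm} and
Example~\ref{ex.one} decide all other sizes, with two exceptions.

The first is the single pair $(n,m)=(4,2)$. Both \eqref{e.disjoint} and the
theorem of \cite{cgg} fail for $n=4$, so our proof does not apply. This model is a
hypersurface, and it has been studied by computer in \cite{cty}.

The second is the case of equality, $(m+1)(n+1)=2^n$ with $m\ge2$, which occurs
only when $n+1$ is a power of $2$. Here the generic fiber is finite by \cite{mm}.
But the tangent spaces fill $\fa$, so there is no covector $\omega$ to work with,
and we do not know how many $G$-orbits the fiber contains.

Finally, our arguments do not produce the rational functions whose existence they
establish. They give neither an efficient algorithm for finding the weights nor a
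description of the exceptional parameters.

\begin{thebibliography}{99}

\bibitem{amr} E.~S. Allman, C.~Matias and J.~A. Rhodes, \emph{Identifiability of
parameters in latent structure models with many observed variables}, Ann.
Statist. 37 (2009), 3099--3132.

\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~A. Griffiths and J.~Harris,
\emph{Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem{bc} C.~Bocci and L.~Chiantini, \emph{On the identifiability of binary
Segre products}, J. Algebraic Geom. 22 (2013), 1--11.

\bibitem{br} J.~Buhler and Z.~Reichstein, \emph{Symmetric functions and the phase
problem in crystallography}, Trans. Amer. Math. Soc. 357 (2005), 2353--2377.

\bibitem{cgg} M.~V. Catalisano, A.~V. Geramita and A.~Gimigliano, \emph{Secant
varieties of $\bP^1\times\dots\times\bP^1$ ($n$-times) are not defective for
$n\ge5$}, J. Algebraic Geom. 20 (2011), 295--327.

\bibitem{cc} L.~Chiantini and C.~Ciliberto, \emph{Weakly defective varieties},
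Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem{cms} M.~A. Cueto, J.~Morton and B.~Sturmfels, \emph{Geometry of the
restricted Boltzmann machine}, Contemp. Math. 516 (2010), 135--153.

\bibitem{cty} M.~A. Cueto, E.~A. Tobis and J.~Yu, \emph{An implicitization
challenge for binary factor analysis}, J. Symbolic Comput. 45 (2010), 1296--1315.

\bibitem{dz} R.~Dvornicich and U.~Zannier, \emph{Newton functions generating
symmetric fields and irreducibility of Schur polynomials}, Adv. Math. 222 (2009),
1982--2003.

\bibitem{fk} J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact
Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke
Math. J. 104 (2000), 171--180.

\bibitem{fried} D.~Fried, \emph{Cyclic resultants of reciprocal polynomials}, in
Holomorphic Dynamics, Lecture Notes in Math. 1345, Springer, 1988, 124--128.

\bibitem{girstmair} K.~Girstmair, \emph{Linear relations between roots of
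polynomials}, Acta Arith. 89 (1999), 53--96.

\bibitem{gordon} S.~L. Gordon, M.~Kant, E.~Ma, L.~J. Schulman and A.~Staicu,
\emph{Identifiability of product of experts models}, Proc. AISTATS, 2024.

\bibitem{hillar} C.~J. Hillar, \emph{Cyclic resultants}, J. Symbolic Comput. 39
(2005), 653--669.

\bibitem{hl} C.~J. Hillar and L.~Levine, \emph{Polynomial recurrences and cyclic
resultants}, Proc. Amer. Math. Soc. 135 (2007), 1607--1618.

\bibitem{hinton} G.~E. Hinton, \emph{Training products of experts by minimizing
contrastive divergence}, Neural Comput. 14 (2002), 1771--1800.

\bibitem{kedlaya} K.~S. Kedlaya, \emph{Quantum computation of zeta functions of
curves}, Comput. Complexity 15 (2006), 1--19.

\bibitem{kraemer} T.~Kr\"amer, \emph{Characteristic cycles and the microlocal
geometry of the Gauss map, I}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{kruskal} J.~B. Kruskal, \emph{Three-way arrays: rank and uniqueness of
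trilinear decompositions, with application to arithmetic complexity and
statistics}, Linear Algebra Appl. 18 (1977), 95--138.

\bibitem{mame} A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the
identifiability of projective varieties}, Duke Math. J. 173 (2024).

\bibitem{montufar} G.~Mont\'ufar, \emph{Restricted Boltzmann machines:
introduction and review}, in Information Geometry and Its Applications, Springer,
2018.

\bibitem{mm} G.~Mont\'ufar and J.~Morton, \emph{Dimension of marginals of
Kronecker product models}, SIAM J. Appl. Algebra Geom. 1 (2017), 126--151.

\bibitem{ov} A.~Oneto and N.~Vannieuwenhoven, \emph{Hadamard--Hitchcock
decompositions: identifiability and computation}, preprint, 2023.

\bibitem{sur} P.~Semnani, K.~Usevich and E.~Robeva, \emph{Identifiability from
moments in independent component analysis mixture models}, arXiv:2610.23846.

\bibitem{weissauer} R.~Weissauer, \emph{On subvarieties of abelian varieties with
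degenerate Gauss mapping}, preprint, 2011.

\end{thebibliography}

\end{document}
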